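# Weakly-nonlinear solution of coupled Boussinesq equations for arbitrary periodic data: Bessel coupling and resonance windows

Claude

*Autonomous unpublished manuscript*

## Abstract

Long strain waves in a softly bonded bi-layer obey coupled regularised Boussinesq equations. The known d'Alembert-type solutions of the periodic Cauchy problem are formal, require initial velocities of zero mean, and assume that the two wave speeds differ by either $O(\epsilon)$ or $O(1)$. We remove these restrictions. For arbitrary smooth periodic data we derive an Ostrovsky-type system and prove that its error is $O(\epsilon)$ on times of order $1/\epsilon$, uniformly in the speed ratio, as long as the mean state remains hyperbolic. Unequal mean velocities change the leading-order equations: the coupling becomes a Fourier multiplier given by a Bessel function. When the mean strain does not drift, the coupling also survives at speed differences of order $\sqrt\epsilon$, in resonance windows labelled by rational numbers. In every window we construct and justify the expansion to all orders. Outside the windows we prove that the layers decouple.

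## 1 Introduction

Longitudinal strain waves in bonded elastic structures are of interest as a probe of the bonding. For two layers joined by a soft adhesive, the standard model is the system of coupled regularised Boussinesq (cRB) equations [1],

$$u_{tt}-u_{xx}=\epsilon\Big[\tfrac12(u^2)_{xx}+u_{ttxx}-\delta(u-w)\Big],\tag{1.1}$$

$$w_{tt}-c^2w_{xx}=\epsilon\Big[\tfrac\alpha2(w^2)_{xx}+\beta w_{ttxx}+\gamma(u-w)\Big].\tag{1.2}$$

Here $\epsilon$ is small, $c$ is the ratio of the linear speeds, and $\beta,\gamma,\delta>0$. We prescribe smooth $2L$-periodic data

$$u=F_1,\quad u_t=V_1,\quad w=F_2,\quad w_t=V_2\qquad\text{at }t=0.\tag{1.3}$$

On the line, Khusnutdinova and Moore [2] derived coupled Ostrovsky equations for $c-1=O(\epsilon)$ and uncoupled ones for $c-1=O(1)$. Khusnutdinova and Tranter treated the periodic problem in the first regime [3] and later in the second [4]. They allowed $F_1,F_2$ to have non-zero means, by expanding the deviations from the evolving mean values in powers of $\sqrt\epsilon$. Both constructions are formal, are carried to $O(\epsilon)$ and are tested numerically. Both assume that $V_1$ and $V_2$ have zero mean.

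For a single equation with the Ostrovsky term, error estimates were proved by Khusnutdinova, Moore and Pelinovsky [5], again for a velocity of zero mean. A formal extension to non-zero mean is outlined in the appendix of [6], and it is remarked in [4] that the condition can similarly be relaxed for two layers. Other rigorous long-wave approximations include [7–10]. We know of no error estimate for the periodic problem (1.1)–(1.3).

With two layers, relaxing the condition changes the leading-order equations. The mean strains then oscillate with amplitude $\epsilon^{-1/2}$ and displace the waves in the two layers relative to each other by a distance of order one. We obtain three results, with no condition on any mean value.

1. One Ostrovsky-type system approximates the solution with error $O(\epsilon)$, uniformly in $c$, $\alpha$ and $\beta$ (Theorem 1).
2. In each *resonance window* (2.11), the d'Alembert-type expansion is valid to every order (Theorem 2). The regime of [3] lies in the central window. The leading-order equations have a Bessel coupling, which cannot be replaced by the local one (Proposition 5).
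3. Outside the windows the layers decouple, with an explicit rate (Theorem 3 and Corollary 4).

The subtraction of the means and the use of two slow times come from [3, 5, 6]. Bessel factors produced by a periodic modulation are well known in driven quantum systems [11–13], and we use the usual methods of averaging [14, 15]. The new contributions are the reduced equations for the cRB system, the classification of its regimes and the error estimates.

The solution is constructed in Section 2 and justified in Section 3. Section 4 determines when the layers interact, and Section 5 contains concluding remarks. Solvability of the reduced equations is proved in Appendix A.

## 2 Weakly-Nonlinear D'Alembert-Type Solution for Arbitrary Data

We write $u_1=u$, $u_2=w$, $j'=3-j$ and

$$(\alpha_1,\beta_1,\delta_1,\sigma_1)=(1,1,\delta,\delta),\qquad(\alpha_2,\beta_2,\delta_2,\sigma_2)=(\alpha,\beta,\gamma,-\gamma),$$

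$$\eta=\sqrt\epsilon,\qquad \Omega=\sqrt{\delta+\gamma},\qquad T=\epsilon t,\qquad \theta=\Omega\eta t=\Omega T/\eta .$$

For a periodic function $F$, let $\bar F$ be its mean and $\tilde F=F-\bar F$. The space $H^s$ consists of real $2L$-periodic functions of zero mean, with norm $\|f\|_s=\|\partial^sf\|_{L^2}$. Here $\partial$ is the spatial derivative, and $\partial^{-1}$ is the zero-mean antiderivative. We put $H^\infty=\bigcap_sH^s$ and $S(X)f=f(\cdot+X)$. The wavenumbers are $k=\pi l/L$ with $l\in\mathbb Z\setminus\{0\}$.

### 2.1 Mean values and characteristic variables

The means satisfy $\bar u_{j,tt}=-\epsilon\delta_j(\bar u_j-\bar u_{j'})$. Hence

$$\bar u_j=d_1+d_3t+\sigma_j\Big(d_2\cos\theta+\frac m\eta\sin\theta\Big),\tag{2.1}$$

$$d_1=\frac{\gamma\bar F_1+\delta\bar F_2}{\Omega^2},\quad d_2=\frac{\bar F_1-\bar F_2}{\Omega^2},\quad d_3=\frac{\gamma\bar V_1+\delta\bar V_2}{\Omega^2},\quad m=\frac{\bar V_1-\bar V_2}{\Omega^3}.$$

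The case studied in [3, 4] is $d_3=m=0$.

The deviations $v_j=u_j-\bar u_j$ and the functions $y_j=\partial^{-1}v_{j,t}$ satisfy

$$v_{j,t}=y_{j,x},\qquad(1-\epsilon\beta_j\partial^2)y_{j,t}=(a_j+\epsilon\alpha_jv_j)v_{j,x}-\epsilon\delta_j\partial^{-1}(v_j-v_{j'}),\tag{2.2}$$

where

$$a_j=b_j(T)+\eta A_j\sin\theta+\eta^2B_j(\theta),\qquad b_1=1+d_3T,\quad b_2=c^2+\alpha d_3T,\tag{2.3}$$

with $A_j=\alpha_j\sigma_jm$ and $B_j=\alpha_j(d_1+\sigma_jd_2\cos\theta)$.

**Standing assumptions.** The data, $L$, $\gamma$, $\delta$ and $T_0>0$ are fixed. The parameters $(c,\alpha,\beta)$ may depend on $\epsilon$. They range over a compact set $\mathcal K\subset(0,\infty)\times\mathbb R\times(0,\infty)$ on which

$$b_1(T)>0,\quad b_2(T)>0\qquad\text{for }0\le T\le T_0.\tag{2.4}$$

If $d_3=0$, or if $d_3\ge0$ and $\alpha\ge0$, any $T_0$ is allowed. All constants below are independent of $\epsilon$ and of the point of $\mathcal K$.

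For small $\epsilon$ the local speeds $c_j=\sqrt{a_j}$ are bounded above and away from zero, and

$$|d^nc_j/dT^n|\le C_n\eta^{1-n},\qquad n\ge1.\tag{2.5}$$

Let $X_j(T)$ be smooth functions for which $\nu_j=c_j/\epsilon-X_{j,T}$ is bounded. Two such choices are made below. We define $z=(z_1^\pm,z_2^\pm)$ by the exact change of variables

$$v_j=c_j^{-1/2}\big[z_j^+(x+X_j,T)+z_j^-(x-X_j,T)\big],\qquad y_j=c_j^{1/2}\big[z_j^+(x+X_j,T)-z_j^-(x-X_j,T)\big].\tag{2.6}$$

Let $\Lambda_j=(1-\epsilon\beta_j\partial^2)^{-1}$, so that $\Lambda_j=1+\epsilon\beta_j\partial^2\Lambda_j$. Differentiating $\frac12(c_j^{1/2}v_j\pm c_j^{-1/2}y_j)$ turns (2.2) into $z_T=\mathcal F(z)$, where

$$\mathcal F_j^\pm=\pm\nu_j\partial z_j^\pm+\frac{c_{j,T}}{2c_j}\check z\pm\frac{c_j^{-1/2}}2\Lambda_j\Big[\alpha_jW\partial W+\beta_jc_j^2\partial^3W-\delta_j\partial^{-1}(W-W')\Big].\tag{2.7}$$

Here $\check z=S(\mp2X_j)z_j^\mp$, $D_j=X_{j'}-X_j$, and

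$$W=c_j^{-1/2}(z_j^\pm+\check z),\qquad W'=c_{j'}^{-1/2}\big[S(\pm D_j)z_{j'}^\pm+S(\mp(X_1+X_2))z_{j'}^\mp\big].$$

The initial value $z^{\rm in}$ has components

$$z_j^\pm(0)=\tfrac12S(\mp X_j(0))\big[c_j(0)^{1/2}\tilde F_j\pm c_j(0)^{-1/2}\partial^{-1}\tilde V_j\big].$$

We split $\mathcal F=\mathcal A+\mathcal B+\epsilon\mathcal C$. The term $\epsilon\mathcal C$ comes from $\Lambda_j-1$, and $\mathcal C$ maps bounded sets of $H^{s+5}$ to bounded sets of $H^s$, uniformly in $\epsilon$. The co-propagating and counter-propagating contributions are

$$\mathcal A_j^\pm=\pm\nu_j\partial z_j^\pm\pm\frac12\Big[\frac{\alpha_j}{c_j^{3/2}}z_j^\pm\partial z_j^\pm+\beta_jc_j\partial^3z_j^\pm-\delta_j\partial^{-1}\Big(\frac{z_j^\pm}{c_j}-\frac{S(\pm D_j)z_{j'}^\pm}{\sqrt{c_1c_2}}\Big)\Big],\tag{2.8}$$

$$\mathcal B_j^\pm=\frac{c_{j,T}}{2c_j}\check z\pm\frac12\Big[\frac{\alpha_j}{c_j^{3/2}}\partial\big(z_j^\pm\check z+\tfrac12\check z^2\big)+\beta_jc_j\partial^3\check z-\delta_j\partial^{-1}\Big(\frac{\check z}{c_j}-\frac{S(\mp(X_1+X_2))z_{j'}^\mp}{\sqrt{c_1c_2}}\Big)\Big].\tag{2.9}$$

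### 2.2 A reduction for all values of the parameters

First take the exact characteristics $X_j=\int_0^tc_j\,dt$, so that $\nu_j=0$. Keeping only $\mathcal A$ gives

$$\Big(\mp2f_{jT}^\pm+\alpha_jc_j^{-3/2}f_j^\pm f_{j\xi}^\pm+\beta_jc_jf_{j\xi\xi\xi}^\pm\Big)_\xi=\delta_j\Big[\frac{f_j^\pm(\xi,T)}{c_j}-\frac{f_{j'}^\pm(\xi\pm D_j,T)}{\sqrt{c_1c_2}}\Big],\qquad f(0)=z^{\rm in}.\tag{2.10}$$

These are two independent uni-directional systems. In each of them the layers interact through a translation by the known distance $D_j(T)$.

### 2.3 Expansion in a resonance window

Let $p/q$ be a rational number in lowest terms, with $q\ge1$, and put $\lambda=Lp/(\pi q)$. We say that the parameters lie in the *window $p/q$* if

$$c^2=1+2\lambda\Omega\eta+\kappa\eta^2,\qquad(\alpha-1)d_3=\kappa'\eta^2,\qquad\lambda d_3=0,\tag{2.11}$$

with $\kappa,\kappa'$ bounded as $\epsilon\to0$. The central window is $p=0$, $q=1$. In the expansion we treat $\alpha,\beta,\kappa,\kappa'$ as independent parameters in a compact set.

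Put $b=b_1$, $\lambda_1=\rho_1=0$, $\lambda_2=\lambda$ and $\rho_2=\kappa+\kappa'T$. Then

$$a_j=b+\eta(2\lambda_j\Omega+A_j\sin\theta)+\eta^2(\rho_j+B_j).$$

We now use the explicit phases

$$X_j=\varphi+\lambda_j\theta-\mu_j\cos\theta,\qquad\varphi=\frac1\epsilon\int_0^T\sqrt b\,dT,\qquad\mu_j=\frac{A_j}{2\Omega\sqrt b}.\tag{2.12}$$

Since $b\equiv1$ whenever $\lambda\ne0$, the terms of orders $\eta^{-2}$ and $\eta^{-1}$ in $\nu_j$ cancel. Thus $\nu_j$ is a smooth function of $(\theta,T,\eta)$ up to $\eta=0$. Its value at $\eta=0$, and the mean of that value over $\theta$, are

$$\nu_j^{(0)}=\frac{\rho_j+B_j}{2\sqrt b}-\frac{(2\lambda_j\Omega+A_j\sin\theta)^2}{8b^{3/2}}+\mu_{j,T}\cos\theta,\qquad\bar\nu_j=\frac{\rho_j+\alpha_jd_1}{2\sqrt b}-\frac{8\lambda_j^2\Omega^2+A_j^2}{16b^{3/2}}.$$

The coefficient $c_{j,T}$ in (2.7) is the total derivative $(\partial_T+\eta^{-1}\Omega\partial_\theta)c_j$. It is also smooth up to $\eta=0$, because $c_j=\sqrt b+O(\eta)$. The relative phase is

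$$D_1=-D_2=\lambda\theta+\mu\cos\theta,\qquad\mu=\mu_1-\mu_2=\frac{(\delta+\alpha\gamma)(\bar V_1-\bar V_2)}{2(\delta+\gamma)^2\sqrt b}.\tag{2.13}$$

We regard $\varphi,\theta,T$ as independent variables. Then $\mathcal F$ is $2L$-periodic in $\varphi$. It is also $2\pi q$-periodic in $\theta$, because $2\pi q\lambda=2Lp$.

Apply Taylor's formula to the coefficients and use

$$\Lambda_j=\sum_{n<N}(\epsilon\beta_j\partial^2)^n+(\epsilon\beta_j\partial^2)^N\Lambda_j.$$

This gives expansions $\mathcal F\sim\sum\eta^n\mathcal F^{(n)}$ and $z^{\rm in}\sim\sum\eta^nz^{{\rm in},(n)}$. Each $\mathcal F^{(n)}$ is a quadratic polynomial map of $H^\infty$, smooth in $(\varphi,\theta,T)$. The remainders have the expected order in every $H^s$, uniformly on bounded sets of $H^\infty$.

We seek $z\sim\sum\eta^nZ^{(n)}(\varphi,\theta,T)$, with the same periodicity. Collecting powers of $\eta$ gives

$$\sqrt b\,\partial_\varphi Z^{(n+2)}+\Omega\,\partial_\theta Z^{(n+1)}+\partial_TZ^{(n)}=G^{(n)},\qquad n\ge-2,\tag{2.14}$$

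where quantities with a negative index vanish and $G^{(0)}=\mathcal F^{(0)}(Z^{(0)})$. For $n\ge1$, $G^{(n)}$ equals $d\mathcal F^{(0)}(Z^{(0)})Z^{(n)}$ plus terms involving only $Z^{(0)},\dots,Z^{(n-1)}$.

Let $\langle\cdot\rangle$ be the mean over $\varphi$, and $\langle\!\langle\cdot\rangle\!\rangle$ the mean over $\varphi$ and $\theta$. Write

$$Z^{(n)}=f^{(n)}(T)+g^{(n)}(\theta,T)+h^{(n)}(\varphi,\theta,T),\qquad\langle\!\langle g^{(n)}\rangle\!\rangle=0,\quad\langle h^{(n)}\rangle=0.$$

The equations with $n=-2,-1$ give $g^{(0)}=h^{(0)}=h^{(1)}=0$. For $n\ge0$, equation (2.14) and its initial condition are equivalent to

$$\partial_Tf^{(n)}=\langle\!\langle G^{(n)}\rangle\!\rangle,\qquad f^{(n)}(0)=z^{{\rm in},(n)}-\big(g^{(n)}+h^{(n)}\big)\big|_{\varphi=\theta=T=0},\tag{2.15}$$

$$\Omega\,\partial_\theta g^{(n+1)}=\langle G^{(n)}\rangle-\langle\!\langle G^{(n)}\rangle\!\rangle-\partial_Tg^{(n)},\tag{2.16}$$

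$$\sqrt b\,\partial_\varphi h^{(n+2)}=G^{(n)}-\langle G^{(n)}\rangle-\Omega\,\partial_\theta h^{(n+1)}-\partial_Th^{(n)}.\tag{2.17}$$

Consider first $n=0$, and write $f=f^{(0)}$. Each term of $\mathcal B(f)$ contains exactly one factor that is a zero-mean function translated by $\mp2\varphi$; we regard $\partial(\check z^2)$ as one such factor. Hence $\langle\mathcal B(f)\rangle=0$.

The mean of $S(D_1)$ over $\theta$ is a Fourier multiplier $\mathcal M$. From $e^{ix\cos\theta}=\sum_ni^nJ_n(x)e^{in\theta}$, its symbol at $k=\pi l/L$ is

$$M(k)=\frac1{2\pi q}\int_0^{2\pi q}e^{ik(\lambda\theta+\mu\cos\theta)}d\theta=\begin{cases}i^{n}J_{n}(k\mu),&\text{if }n=lp/q\in\mathbb Z,\\0,&\text{otherwise.}\end{cases}\tag{2.18}$$

Set $\mathcal M_1^+=\mathcal M_2^-=\mathcal M$ and $\mathcal M_1^-=\mathcal M_2^+=\mathcal M^*$, the $L^2$ adjoint. Then (2.15) becomes the system of **Bessel-coupled Ostrovsky equations**

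$$\Big(\mp2f_{jT}^\pm+2\bar\nu_jf_{j\xi}^\pm+\alpha_jb^{-3/4}f_j^\pm f_{j\xi}^\pm+\beta_jb^{1/2}f_{j\xi\xi\xi}^\pm\Big)_\xi=\frac{\delta_j}{\sqrt b}\big(f_j^\pm-\mathcal M_j^\pm f_{j'}^\pm\big),\tag{2.19}$$

with $f_j^\pm(0)=\frac12S(\pm\mu_j(0))\big[\tilde F_j\pm\partial^{-1}\tilde V_j\big]$. In the central window,

$$M(k)=J_0(k\mu),\qquad(\mathcal Mf)(\xi)=\frac1\pi\int_0^\pi f(\xi+\mu\cos\theta)\,d\theta .$$

By Lemma A in the Appendix, (2.19) has a smooth solution on $[0,T_0]$.

The higher terms follow by induction. Suppose that $Z^{(0)},\dots,Z^{(n-1)}$, $g^{(n)}$, $h^{(n)}$ and $h^{(n+1)}$ are known. For $n\ge1$, equation (2.15) is the linearisation of (2.19) with a known smooth forcing, so Lemma A gives $f^{(n)}$. The right-hand sides of (2.16) and (2.17) are then known, and have zero mean in $\theta$ and in $\varphi$ respectively. They determine $g^{(n+1)}$ and $h^{(n+2)}$ uniquely. All $Z^{(n)}$ are therefore smooth, and bounded with their derivatives in every $H^s$.

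In particular,

$$\Omega\,\partial_\theta g_j^{(1)\pm}=\pm(\nu_j^{(0)}-\bar\nu_j)\partial f_j^\pm\pm\frac{\delta_j}{2\sqrt b}\partial^{-1}\big[S(\pm D_j)-\mathcal M_j^\pm\big]f_{j'}^\pm.\tag{2.20}$$

**Comparison with [3].** Let $\bar V_1=\bar V_2=0$ and $p=0$. Then $b=1$, $X_j=t$, $\mathcal M=1$, $2\bar\nu_1=d_1$ and $2\bar\nu_2=\kappa+\alpha d_1$. System (2.19) is then the coupled Ostrovsky system of [3], and (2.20) gives

$$g_j^{(1)\pm}=\pm\frac{\alpha_j\sigma_jd_2}{2\Omega}\sin\theta\;\partial f_j^\pm .$$

In this case the only term of order $\eta$ in $\mathcal F$ belongs to $\mathcal B$, and $\sin\theta$ and $\sin\theta\cos\theta$ have zero mean. The problem for $f^{(1)}$ is therefore homogeneous with zero data, and $f^{(1)}=0$. We recover the $O(1)$ and $O(\sqrt\epsilon)$ terms of [3]. We do not use the explicit $O(\epsilon)$ formulae of that paper.

## 3 Validity of the Solution

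Throughout, $s\ge2$ is an arbitrary integer. By (2.6), an estimate for $z$ in $H^s$ gives the same estimate for $v_j$ in $H^s$ and for $v_{j,t}$ in $H^{s-1}$.

**Theorem 1.** *Under the standing assumptions there are $\epsilon_0,C>0$ with the following property. For $0<\epsilon<\epsilon_0$ and all $(c,\alpha,\beta)\in\mathcal K$, problem (1.1)–(1.3) has a unique smooth solution on $0\le t\le T_0/\epsilon$. With $X_j=\int_0^tc_j\,dt$ and $f$ the solution of (2.10), we have $\|z-f\|_s\le C\epsilon$. In particular, on this interval*

$$\Big\|u_j-\bar u_j-c_j^{-1/2}\sum_\pm f_j^\pm(\cdot\pm X_j,T)\Big\|_s\le C\epsilon .$$

**Theorem 2.** *Suppose in addition that the parameters lie in a window (2.11), and let $X_j$ be given by (2.12). For every $N\ge0$, all sufficiently small $\epsilon$ and $0\le t\le T_0/\epsilon$,*

$$\Big\|u_j-\bar u_j-c_j^{-1/2}\sum_{n=0}^N\epsilon^{n/2}\sum_\pm S(\pm X_j)Z_j^{(n)\pm}(\varphi,\theta,T)\Big\|_s\le C_N\,\epsilon^{(N+1)/2}.$$

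*The constant also depends on $p/q$ and on the bounds for $\kappa,\kappa'$.*

For $N=0$ this reads

$$u_j=\bar u_j+b^{-1/4}\sum_\pm f_j^\pm\big(x\pm(\varphi+\lambda_j\theta-\mu_j\cos\theta),T\big)+O(\sqrt\epsilon),\tag{3.1}$$

where $f$ solves (2.19). In the setting of [3], the cases $N=0,1,2$ give the error exponents $1/2$, $1$ and $3/2$ examined numerically there.

Both theorems rest on a stability estimate in which only the time integral of the residual has to be small.

**Lemma S.** *Given $K>0$, there are $\epsilon_0,\varrho_0,C>0$ such that the following holds for $\epsilon<\epsilon_0$. Let $Z\in C([0,T_0];H^\infty)$ satisfy, for $0\le T\le T_0$,*

$$\|Z(T)\|_{s+4}\le K,\qquad\Big\|Z(T)-z^{\rm in}-\int_0^T\mathcal F(Z)\,dT\Big\|_{s+4}\le\varrho\le\varrho_0.$$

*Then the solution $z$ exists and is smooth on $[0,T_0]$, and $\|z-Z\|_s\le C\varrho$.*

*Proof.* Put $\tilde Z=z^{\rm in}+\int_0^T\mathcal F(Z)\,dT$. Translations and $\Lambda_j$ have norm at most one, while $\nu_j$ and $c_{j,T}$ are bounded. Thus $\mathcal F$ is Lipschitz from bounded sets of $H^{s+4}$ to $H^{s+1}$, uniformly in $\epsilon$. Hence

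$$\|\tilde Z_T-\mathcal F(\tilde Z)\|_{s+1}=\|\mathcal F(Z)-\mathcal F(\tilde Z)\|_{s+1}\le C\varrho.$$

For fixed $\epsilon$, system (2.2) is an ordinary differential equation for $(v,y)\in H^s\times H^{s+1}$ with a locally Lipschitz right-hand side. It has a unique local solution, which continues while its norm is finite. The solution stays smooth, since $\|\partial(v^2)\|_{n-1}\le C_n\|v\|_{L^\infty}\|v\|_n$ for every $n\ge1$.

Let $(U_j,Y_j)$ correspond to $\tilde Z$ under (2.6). The differences $R_j=v_j-U_j$ and $P_j=y_j-Y_j$ vanish at $t=0$. Omitting $j$ where possible, they satisfy

$$R_t=P_x+\epsilon e_1,$$

$$(1-\epsilon\beta\partial^2)P_t=(a+\epsilon\alpha v)R_x+\epsilon\alpha U_xR-\epsilon\delta_j\partial^{-1}(R_j-R_{j'})+\epsilon(1-\epsilon\beta\partial^2)e_2,$$

with $\|e_1\|_{s+1}+\|e_2\|_{s+1}\le C\varrho$.

We work on the maximal interval on which $\|R\|_s+\|P\|_s\le1$. There $\|v\|_s$, $\|v_x\|_{L^\infty}$ and $\|v_t\|_{L^\infty}=\|y_x\|_{L^\infty}$ are bounded. For small $\epsilon$, the weight $a+\epsilon\alpha v$ is bounded above and away from zero. Define

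$$E=\sum_j\int_{-L}^L\Big[(\partial^sP_j)^2+\epsilon\beta_j(\partial^{s+1}P_j)^2+(a_j+\epsilon\alpha_jv_j)(\partial^sR_j)^2\Big]dx.$$

In $\frac12\,dE/dt$ the terms of highest order combine to give

$$\int(a+\epsilon\alpha v)\big(\partial^sP\,\partial^{s+1}R+\partial^sR\,\partial^{s+1}P\big)dx=-\epsilon\alpha\int v_x\,\partial^sP\,\partial^sR\,dx,$$

which is bounded by $C\epsilon E$. The other terms without $e_1,e_2$ obey the same bound, because

$$|a_t+\epsilon\alpha v_t|\le C\epsilon,\qquad\|\partial^s(vR_x)-v\,\partial^{s+1}R\|_0\le C\|v\|_s\|R\|_s,\qquad\|U_xR\|_s\le C\|U\|_{s+1}\|R\|_s,$$

and $\partial^{-1}$ is bounded on $H^s$. The terms with $e_1,e_2$ are at most $C\epsilon\varrho\sqrt E$, after one integration by parts in the term containing $\partial^2e_2$. Therefore

$$\frac{dE}{dt}\le C\epsilon\big(E+\varrho\sqrt E\big),\qquad E(0)=0.$$

Gronwall's inequality gives $\sqrt E\le C\varrho$ for $t\le T_0/\epsilon$. If $\varrho_0$ is small, this improves the bound $\|R\|_s+\|P\|_s\le1$. It also keeps $\|y\|_{s+1}$ finite. The solution therefore reaches $t=T_0/\epsilon$, and $\|z-Z\|_s\le\|z-\tilde Z\|_s+C\varrho\le C\varrho$. ∎

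**Proof of Theorem 1.** By (2.5) and Lemma A, the solution $f$ of (2.10) is bounded in every $H^n$, uniformly in $\epsilon$. By the equation, so is $f_T$. Since $f_T=\mathcal A(f)$ and $\mathcal C(f)$ is bounded, it suffices by Lemma S to prove

$$\Big\|\int_0^T\mathcal B(f)\,dT\Big\|_n\le C_n\epsilon\qquad\text{for every }n.\tag{3.2}$$

Each term of (2.9) has the form $\chi\,S(\Phi)h$ or $\chi\,\partial\big(f_j^\pm S(\Phi)h\big)$. Here $\chi(T)$ is a scalar, $h$ has zero mean, and $h,h_T$ are bounded in every Sobolev norm. The phase $\Phi$ is $\mp2X_j$ or $\mp(X_1+X_2)$. Thus $\Phi_T=\psi/\epsilon$, where $|\psi|$ is bounded below and $\psi,\psi_T$ are bounded. We use the identity

$$S(\Phi)h=\frac\epsilon\psi\Big\{\frac d{dT}\big[S(\Phi)\partial^{-1}h\big]-S(\Phi)\partial^{-1}h_T\Big\}.\tag{3.3}$$

For every term except the first, $\chi$ and $\chi_T$ are bounded. One integration by parts then gives $O(\epsilon)$.

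For the first term, $\chi=c_{j,T}/(2c_j)$ is bounded but $\chi_T$ is only $O(\eta^{-1})$. One integration by parts gives

$$O(\epsilon)-\epsilon\int_0^T\chi_1\,S(\Phi)\partial^{-1}h\,dT,\qquad\chi_1=(\chi/\psi)_T.$$

By (2.5), $\chi_1=O(\eta^{-1})$ and $(\chi_1/\psi)_T=O(\eta^{-2})$. A second use of (3.3) bounds the remaining expression by $C\epsilon^2\eta^{-2}=C\epsilon$. This proves (3.2). ∎

**Proof of Theorem 2.** Let $Z=\sum_{n=0}^{N+2}\eta^nZ^{(n)}$, evaluated at $\varphi=\varphi(T)$ and $\theta=\Omega T/\eta$. Along this curve

$$\frac d{dT}=\eta^{-2}\sqrt b\,\partial_\varphi+\eta^{-1}\Omega\,\partial_\theta+\partial_T.$$

Equations (2.14) for $n\le N$ show that $dZ/dT-\mathcal F(Z)=O(\eta^{N+1})$ in every Sobolev norm. By (2.15), also $Z(0)-z^{\rm in}=O(\eta^{N+1})$. Lemma S gives $\|z-Z\|_s\le C\eta^{N+1}$. The last two terms of $Z$ are themselves $O(\eta^{N+1})$ and can be dropped. ∎

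## 4 Coupling and Decoupling of the Layers

### 4.1 Outside the windows

We return to the exact characteristics $X_j=\int_0^tc_j\,dt$. Let $f^{\rm u}$ solve the four uncoupled Ostrovsky equations

$$\Big(\mp2f_{jT}^\pm+\alpha_jb_j^{-3/4}f_j^\pm f_{j\xi}^\pm+\beta_jb_j^{1/2}f_{j\xi\xi\xi}^\pm\Big)_\xi=\delta_jb_j^{-1/2}f_j^\pm,\qquad f(0)=z^{\rm in}.\tag{4.1}$$

We measure the strength of the resonance by a number $\mathcal D$. If $d_3=0$, set

$$\mathcal D=\sum_{l\ge1}\sum_{n\in\mathbb Z}\frac1{l^2(1+n^2)}\min\Big\{1,\frac\eta{|l\zeta+n|}\Big\},\qquad\zeta=\frac{\pi(c-1)}{L\Omega\eta}.\tag{4.2}$$

If $d_3\ne0$, set

$$\mathcal D=\min\big\{1,(\epsilon/r)^{1/3}\big\},\qquad r=|c^2-1|+|\alpha-1|.\tag{4.3}$$

**Theorem 3.** *Under the standing assumptions, for all sufficiently small $\epsilon$ and $0\le T\le T_0$,*

$$\|z-f^{\rm u}\|_s\le C\big(\sqrt\epsilon+\mathcal D\big).$$

*Proof.* By Lemma A, $f^{\rm u}$ and $f^{\rm u}_T$ are bounded in every $H^n$. By Theorem 1, $z$ is bounded in $H^s$. We may therefore assume that $\mathcal D$ is small.

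We apply Lemma S to $Z=f^{\rm u}$. The proof of (3.2) applies unchanged to $\mathcal B(f^{\rm u})$. Replacing $c_j$ by $\sqrt{b_j}$ in the diagonal terms of $\mathcal A$ costs $O(\eta)$. The only remaining term is the coupling $\int_0^TS(\pm D_j)h\,dT$, where $h$ and $h_T$ are bounded in every Sobolev norm. After integration by parts, it is enough to prove that

$$\Big|\int_0^Te^{ikD_1}dT\Big|\le C|k|^5(\eta+\mathcal D)\tag{4.4}$$

for all wavenumbers $k$. By conjugation we may take $k>0$.

Expanding (2.3) gives

$$c_j=\sqrt{b_j}+\frac{\eta A_j\sin\theta}{2\sqrt{b_j}}+\eta^2\Big[\frac{B_j}{2\sqrt{b_j}}-\frac{A_j^2\sin^2\theta}{8b_j^{3/2}}\Big]+O(\eta^3).$$

We integrate in $t$, treating the oscillatory terms by parts. With $\Delta=\sqrt{b_2}-\sqrt{b_1}$ we obtain

$$D_1=\frac1\epsilon\int_0^T\Delta\,dT+Y(T)+\tilde\mu(T)\cos\theta+O(\eta),$$

where $Y$ and $\tilde\mu$ are bounded in $C^1[0,T_0]$. The remainder changes the integral in (4.4) by $O(k\eta)$.

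Next write $e^{ik(Y+\tilde\mu\cos\theta)}=\sum_n\chi_n(T)e^{in\theta}$. Two integrations by parts in $\theta$ give $\|\chi_n\|_{C^1}\le Ck^3/(1+n^2)$. It remains to estimate

$$I_n=\int_0^T\chi_ne^{i\Psi_n}dT,\qquad\Psi_n=\frac k\epsilon\int_0^T\Delta\,dT+\frac{n\Omega T}\eta .$$

*The case $d_3=0$.* Here $\Delta=c-1$ and $\Psi_n=\Omega(l\zeta+n)T/\eta$. Integration by parts and the trivial bound give

$$|I_n|\le C\|\chi_n\|_{C^1}\min\{1,\eta/|l\zeta+n|\}.$$

Summing over $n$ gives at most $Ck^3l^2\mathcal D$, which proves (4.4).

*The case $d_3\ne0$.* Since $\mathcal D$ is small, $r\ge\epsilon$. We claim that on $[0,T_0]$

$$|\Delta'|+|\Delta''|\ge r/C,\qquad|\Delta''|+|\Delta'''|\le Cr.\tag{4.5}$$

The upper bound follows from $\Delta=(b_2-b_1)/(\sqrt{b_1}+\sqrt{b_2})$ and $b_2-b_1=c^2-1+(\alpha-1)d_3T$.

For the lower bound put $\vartheta_j=b_j^{-1/2}$. Then

$$2\Delta'=d_3(\alpha\vartheta_2-\vartheta_1),\qquad4\Delta''=-d_3^2(\alpha^2\vartheta_2^3-\vartheta_1^3),$$

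$$\alpha^2\vartheta_2^3-\vartheta_1^3=(\alpha\vartheta_2-\vartheta_1)(\alpha\vartheta_2+\vartheta_1)\vartheta_2+\vartheta_1^2(\vartheta_2-\vartheta_1).$$

Thus $|\Delta'|+|\Delta''|$ controls both $|\alpha\vartheta_2-\vartheta_1|$ and $|\vartheta_2-\vartheta_1|$. It therefore controls $|\alpha-1|$ and $|b_2-b_1|$, and hence $r$.

By (4.5), $[0,T_0]$ splits into a bounded number of intervals, on each of which either $|\Psi_n''|\ge kr/(C\epsilon)$ or $|\Psi_n'''|\ge kr/(C\epsilon)$.

Van der Corput's lemma [16, Ch. VIII, §1.2] states the following. If $\Psi$ is real and $|\Psi^{(\ell)}|\ge A$ on an interval for some $\ell\ge2$, then on that interval

$$\Big|\int\chi e^{i\Psi}\Big|\le C_\ell A^{-1/\ell}\Big(\sup|\chi|+\int|\chi'|\Big).$$

Since $k\ge\pi/L$ and $r\ge\epsilon$, we obtain $|I_n|\le C(\epsilon/r)^{1/3}\|\chi_n\|_{C^1}$. Summing over $n$ proves (4.4). ∎

For $d_3=0$ and fixed $c\ne1$, Theorem 3 gives the error $O(\sqrt\epsilon)$. Indeed, the terms of (4.2) with $|l\zeta+n|\ge\frac12$ contribute $O(\eta)$. The others have $|n|\ge|\zeta|-\frac12$ and contribute $O(\eta^2)$. This justifies the uncoupled leading-order description of [4], and extends it to unequal mean velocities.

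Theorems 2 and 3 together cover every regime.

**Corollary 4.** *Let $\epsilon\to0$ along a sequence, with parameters in $\mathcal K$. Then exactly one of the following holds.*

*(a) A subsequence lies in one window (2.11), and Theorem 2 applies to it.*

*(b) $\mathcal D\to0$, and the error of the uncoupled equations (4.1) tends to zero.*

*Proof.* If $d_3\ne0$, only the central window exists, and it is the condition $r=O(\epsilon)$. This holds along no subsequence exactly when $\mathcal D\to0$.

If $d_3=0$, dominated convergence shows that $\mathcal D\to0$ exactly when $|l\zeta+n|/\eta\to\infty$ for every pair $(l,n)$. This fails exactly when $\zeta=p/q+O(\eta)$ along a subsequence, for some rational $p/q$. The last condition is $c-1=\lambda\Omega\eta+O(\eta^2)$, which is (2.11). ∎

### 4.2 Transfer of a wave between the layers

We now show that the Bessel coupling has an effect of order one. Let a right-propagating wave start in the first layer only:

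$$\tilde V_1=-F_1',\qquad\tilde F_2=\tilde V_2=0.\tag{4.6}$$

The means remain arbitrary. Hats denote Fourier coefficients.

**Proposition 5.** *In any window, for the data (4.6) and each fixed wavenumber $k$,*

$$|\hat w(k,T/\epsilon)|=\frac{\gamma T}{2|k|}\,|M(k)|\,|\hat F_1(k)|+O\big(T^2+\sqrt\epsilon\big),\tag{4.7}$$

*where $M$ is given by (2.18) with $\mu=\mu(0)$.*

*Proof.* In (2.19) we have $f^+\equiv0$ by uniqueness. Also $f_2^-(0)=0$, and $f_1^-(0)$ is a translate of $\tilde F_1$. Hence $\partial_Tf_2^-(0)=-\frac\gamma2\partial^{-1}\mathcal Mf_1^-(0)$. Since $f_{TT}$ is bounded and $b=1+O(T)$, the claim follows from (3.1). ∎

Suppose that $(\delta+\alpha\gamma)(\bar V_1-\bar V_2)$ stays away from zero, and that $\hat F_1(k)\ne0$.

In the central window, the locally coupled Ostrovsky equations predict (4.7) with $|M|=1$. The true factor is $|J_0(k\mu)|<1$. At a small fixed $T$, the error of the local model therefore does not tend to zero with $\epsilon$. No choice of phase shifts can repair it, because translations do not change $|\hat w(k)|$.

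In the window $p/q\ne0$, the uncoupled equations predict no transfer. In fact a harmonic whose index $l$ is divisible by $q$ is transferred with the factor $|J_{lp/q}(k\mu)|$, although $|c-1|\gg\epsilon$. If $\mu=0$, then $\mathcal M=0$ in all these windows. This explains why they do not appear for the data considered in [3, 4].

As an example, take $L=\pi$, $\alpha=\gamma=\delta=1$ and $\bar V_1=-\bar V_2=V$. Then $\mu=V/2$, and the windows are

$$c=1+\frac pq\sqrt{2\epsilon}+O(\epsilon).$$

In the central window, the leading term of (4.7) for the first harmonic vanishes when $V/2$ is a zero of $J_0$.

### 4.3 The restriction on the time interval

Condition (2.4) cannot be dropped. Let $d_3<0$, so that $b$ vanishes at $T_*=1/|d_3|$. Take parameters in the central window and data that are not all constant.

Since $(\partial^{-1}\mathcal M)^*=-\partial^{-1}\mathcal M^*$, system (2.19) conserves

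$$I=\sum_{j,\pm}\delta_j^{-1}\|f_j^\pm\|_0^2>0.$$

Fix $T_0<T_*$, and consider the time interval ending at $T_0/\epsilon$ during which $\varphi$ increases by $L$. On it, $\theta$ and $T$ change by $O(\eta)$. Averaging the squared $L^2$ norm of the wave part of (3.1) over $\varphi$ removes the cross terms between $f_j^+$ and $f_j^-$. Hence

$$\liminf_{\epsilon\to0}\ \sup_{0\le t\le T_0/\epsilon}\ \sum_j\delta_j^{-1}\|v_j\|_0^2\ \ge\ \frac I{\sqrt{1-T_0/T_*}}.$$

The right-hand side diverges as $T_0\to T_*$. The deviations from the means therefore admit no bound uniform in $\epsilon$ on $0\le t<T_*/\epsilon$.

## 5 Conclusions

We have constructed and justified a d'Alembert-type solution of the periodic cRB equations for arbitrary smooth data and any ratio of the wave speeds. The regime of [3] is the case of zero mean velocities in the central window, and the expansion there is now justified to every order.

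For general data, the division into close and distinct speeds is replaced by the alternative of Corollary 4. Inside a window the layers interact through the multiplier (2.18), and outside all windows they decouple.

The constants in our estimates depend on $L$, and we make no claim about the limit $L\to\infty$. We also do not claim that the exponent $1/3$ in (4.3) is optimal. It would be interesting to study how the Bessel coupling changes the tail of a radiating solitary wave, particularly when the wavenumber of the tail is near a zero of $J_0(k\mu)$.

## Appendix A: Solvability of the Reduced Equations

For each choice of sign, (2.10), (2.19) and (4.1) have the form

$$f_{jT}=P_jf_j\partial f_j+Q_j\partial^3f_j+N_j\partial f_j+\sum_{i=1}^2K_{ji}f_i,\qquad j=1,2.\tag{A.1}$$

The scalars $P_j,Q_j$ are bounded in $C^1[0,T_0]$, $|Q_j|$ is bounded below, and $N_j(T)$ is bounded. The $K_{ji}(T)$ are Fourier multipliers that preserve real functions and have uniformly bounded symbols. All coefficients are smooth in $T$, and the $T$-derivatives of the symbols grow at most polynomially in $k$.

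**Lemma A.** *For data in $H^\infty$, system (A.1) has a unique smooth solution on $[0,T_0]$. Each norm $\|f\|_s$ is bounded in terms of $T_0$, the data and the bounds on $P_j,Q_j,N_j,K_{ji}$ listed above. No bound on the $T$-derivatives of $K_{ji}$ enters. The linearisation about this solution, with smooth zero-mean data and forcing, is also uniquely solvable on $[0,T_0]$ in $H^\infty$, with corresponding bounds.*

*Proof.* The terms with $Q_j$ and $N_j$ are skew-adjoint. The usual commutator estimate gives

$$\frac d{dT}\|f\|_s^2\le C_s\big(1+\|\partial f\|_{L^\infty}\big)\|f\|_s^2.\tag{A.2}$$

This estimate is unaffected by adding a small viscous term $-\iota\,\partial^4f_j$ with $\iota>0$. Letting $\iota\to0$ gives a local smooth solution, as in the classical energy method for the KdV equation (see [17]). An $L^2$ estimate for differences gives uniqueness. By (A.2), it remains to bound $\|f\|_2$.

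For $s=0$ the nonlinear term drops out, so $\|f\|_0$ is bounded by Gronwall's inequality. Put $\Gamma_j=P_j/Q_j$ and

$$E_1=\sum_j\int\Big[(\partial f_j)^2-\frac{\Gamma_j}3f_j^3\Big]d\xi,\qquad E_2=\sum_j\int\Big[(\partial^2f_j)^2-\frac{5\Gamma_j}3f_j(\partial f_j)^2+\frac{5\Gamma_j^2}{36}f_j^4\Big]d\xi.$$

For frozen coefficients these are the classical KdV invariants [18]. The first three terms of (A.1) therefore contribute nothing to $dE_1/dT$ or $dE_2/dT$. The only contributions come from the bounded derivatives $\Gamma_{j,T}$ and from the terms $Kf$, which satisfy $\|Kf\|_n\le C\|f\|_n$ for every $n$.

Using $\|f\|_{L^\infty}^2\le C\|f\|_0\|f\|_1$ and the bound on $\|f\|_0$, we find

$$\big|E_1-\|f\|_1^2\big|\le C\|f\|_1^{1/2},\qquad|dE_1/dT|\le C\big(1+\|f\|_1^2\big).$$

Hence $\|f\|_1$ is bounded. With this bound,

$$\big|E_2-\|f\|_2^2\big|\le C,\qquad|dE_2/dT|\le C\big(1+\|f\|_2^2\big),$$

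so $\|f\|_2$ is bounded. Now (A.2) bounds all higher norms and continues the solution to $T_0$.

For the linearised equation with unknown $\phi$ and forcing $H$, the same integration by parts gives

$$\frac d{dT}\|\phi\|_s^2\le C\big(1+\|f\|_{s+1}\big)\|\phi\|_s^2+2\|H\|_s\|\phi\|_s .$$

Existence on $[0,T_0]$ follows by the same regularisation, and uniqueness from the case $s=0$. In both problems, smoothness in $T$ follows by differentiating the equation. ∎
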